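\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\ER}{Erd\H{o}s-R\'enyi}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}

\title[The edge-triangle model at high edge density]{Optimal graphons in the edge-triangle model at high edge density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the entropy-optimal graphons of the edge-triangle model with hard constraints when the edge density $e$ is close to $1$. The result covers all triangle densities below the \ER{} curve, apart from two margins whose relative width tends to zero as $e\to1$. Every optimizer consists of many interchangeable podes, with or without one further pode, as conjectured by Kenyon, Radin, Ren and Sadun. We deduce that their phases $B(n,1)$ exist for all large $n$, fill asymptotically the whole region below the curve, and meet along curves on which there are exactly two optimizers. These phases end at height $(1-e)^{2.3797\ldots+o(1)}$ above the minimal triangle density, where a band of fully symmetric phases $A(n,0)$ begins. Contrary to the conjectured diagram, they therefore do not reach the phases $C(n,2)$.
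\end{abstract}
\maketitle

\section{Introduction}

This paper concerns large dense graphs with prescribed edge density $e$ and triangle density $t<e^3$. Their typical structure is described by the graphons that maximize entropy under the two constraints. With 2stars in place of triangles, Radin and Sadun \cite{RS2} found open sets of constraints with a unique two-block optimizer, and a line segment on which two optimizers coexist. For triangles a much richer picture is expected, with three infinite families of phases accumulating at $(e,t)=(1,1)$. We determine the optimizers on almost all of the region $t<e^3$ near that point.

\subsection{Results about the edge-triangle model}

The blocks of a step graphon are called podes. A graphon has type $A(n,0)$ if it has $n$ podes and is invariant under all permutations of them. It has type $B(n,1)$ if it has $n$ interchangeable podes and one further pode that is not interchangeable with them. It has type $C(n,2)$ if it has $n$ interchangeable podes and a further interchangeable pair. On the basis of simulations, Kenyon, Radin, Ren and Sadun \cite{KRRS1} conjectured that the region $t<e^3$ is divided into phases of these three types. In their diagram the phases $B(n,1)$ form stripes issuing from $(1,1)$, and $B(n,1)$ borders $C(n,2)$.

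We use the coordinates $\delta$ and $\eta$ defined by
\[
e=1-\delta,\qquad t=e(2e-1)+\eta\delta^2 .
\]
The \ER{} curve $t=e^3$ is $\eta=1-\delta$, and the minimal triangle density has $0\le\eta=O(\delta)$. Set
\begin{equation}\label{eq:constants}
\kappa=\sqrt{2/3},\quad c_0=\sqrt{1+\eta/2},\quad d_0=\kappa c_0,\quad
y_0=\frac{d_0-\kappa}{1-\kappa},\quad \nu_0=\frac{1-y_0}{c_0^2},
\end{equation}
and
\[
\gamma_*=\frac{2\sqrt6-3}{5}=0.3797\ldots
\]
As $\eta$ goes from $0$ to $1$, the function $\nu_0$ decreases from $1$ to $0$.

\begin{theorem}[Theorem \ref{thm:exact}]\label{main1}
For every $\epsilon>0$ there are $\delta_0>0$ and $K$ with the following property. If $\delta\le\delta_0$ and
\[
\delta^{1-\epsilon}\le\eta\le1-K\delta,
\]
then every optimal graphon has type $A(n,0)$ or $B(n,1)$, where $n$ is within a factor $1\pm\epsilon$ of $\nu_0/\delta$. Moreover:
\begin{itemize}
\item If $\eta\ge\delta^{\gamma_*-\epsilon}$, the type is $B(n,1)$, and the size of the last pode is within a factor $1\pm\epsilon$ of $1-\nu_0c_0$.
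\item If $\eta\le\delta^{\gamma_*+\epsilon}$, the type is $A(n,0)$.
\end{itemize}
\end{theorem}

Each of the $n$ interchangeable podes has size about $c_0\delta$, contains almost no edges, and is almost completely joined to all other vertices. For fixed $\eta\in(0,1)$ the proof also gives the maximal entropy,
\begin{equation}\label{eq:entropy}
\BB(e,t)=\left(\frac{\sqrt{2+\eta}-\sqrt2}{2(\sqrt3-\sqrt2)}+o(1)\right)\delta\ln\frac1\delta
\qquad(\delta\to0).
\end{equation}

Our second result describes how the optimizer changes as $t$ decreases. The number of podes goes up one at a time, and each step is a discontinuous phase transition.

\begin{theorem}\label{main2}
Let $I\subset(0,1)$ be a compact interval. For small $\delta$, and for $n\delta$ in a fixed neighborhood of $\nu_0(I)$, there are analytic functions $\eta_n(\delta)$, strictly decreasing in $n$ and satisfying $\nu_0(\eta_n)=n\delta+o(1)$, such that the following holds for $\eta\in I$.
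\begin{itemize}
\item If $\eta_n<\eta<\eta_{n-1}$, the optimal graphon is unique and has type $B(n,1)$, with parameters analytic in $(e,t)$.
\item If $\eta=\eta_n$, there are exactly two optimal graphons, of types $B(n,1)$ and $B(n+1,1)$, and $\partial\BB/\partial t$ has a jump.
\end{itemize}
\end{theorem}

Together these theorems confirm the conjectured stripes and show that the conjectured adjacency fails.

\begin{corollary}\label{main3}
For every sufficiently large $n$ there is a phase of type $B(n,1)$, namely the one containing the stripe of Theorem \ref{main2}. It borders no phase of type $C(m,2)$. On each line $\delta=\mathrm{const}\le\delta_0$, all but finitely many points with $\delta^{1-\epsilon}<\eta<\delta^{\gamma_*+\epsilon}$ lie in phases of type $A(m,0)$.
\end{corollary}

The proofs use compactness and give no numerical value for $\delta_0$. We do not treat the two margins left out of Theorem \ref{main1}, and we locate the change from type $B$ to type $A$ only at the level of the exponent $\gamma_*$.

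\subsection{Background and formalism}

A graphon is a symmetric measurable function $g:[0,1]^2\to[0,1]$, considered up to measure-preserving relabeling \cite{Lov}. Its edge and triangle densities are $\iint g(x,y)$ and $\iiint g(x,y)g(y,z)g(z,x)$, and its Shannon entropy is
\[
S(g)=\frac12\iint h(g),\qquad h(w)=-w\ln w-(1-w)\ln(1-w).
\]
The maximum $\BB(e,t)$ of $S$ under the two constraints is attained, and a maximizer is called optimal. Using the large deviation principle of Chatterjee and Varadhan \cite{CV}, Radin and Sadun \cite{RS1,RS2} showed that $\BB(e,t)$ is the exponential growth rate of the number of graphs with these densities. They also showed that a unique optimizer describes all but an exponentially small fraction of those graphs. A phase is a connected open set of constraints on which the optimizer is unique and varies analytically.

Earlier rigorous work on this model stays close to a curve on which the optimizer is already known. Two-block optimizers were found just above the \ER{} curve \cite{KRRS2}, just below it for $e>1/2$ \cite{NRS1}, and near the segment $e=1/2$, $t<1/8$ \cite{NRS2}. The first of these results has since been applied to the upper tail problem \cite{LIKNY}. The minimal triangle density and its minimizers were determined by Razborov \cite{Raz} and by Pikhurko and Razborov \cite{PR}. The closest work to ours is that of Radin and Sadun \cite{RS3}, who perturbed these minimizers at fixed $e$ and so proved that the phases $C(n,2)$ exist. As far as we know, the phases $B(n,1)$ had been established only for $n=1$, in \cite{NRS1}. For numerical work on a different part of the region $t<e^3$, see \cite{DS}.

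Our starting point is that for $e$ near $1$ the complementary graph is sparse. To lower $t$ it must have many triangles and nearly constant degrees. Sparse graphs with many triangles are known to form cliques; see Collet and Eckmann \cite{CE} and, for regular graphs, van der Hoorn, Lippner and Mossel \cite{HLM}. Here a sum-of-squares identity shows that the complement separates into cliques and a sparse random part, with degrees in the ratio $1:\kappa$. This describes only most of the vertices, and the main work is to show that there are no exceptions at all.

For that step we use the \emph{worth} of a column, introduced in \cite{RS3}, together with a deletion argument that removes whole clusters of exceptional vertices. The passage from approximate to exact structure follows the pattern of Simonovits's stability method and of \cite{RS2}. Separating the large and small values of a sparse graphon is a standard device in upper tail problems; see \cite{LZ}.

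Section \ref{sec:old} sets up the rescaled problem and its variational equations. Section \ref{sec:coarse} finds the optimizers to leading order, and Section \ref{sec:mult} determines the Lagrange multipliers. Theorem \ref{main1} is proved in Section \ref{sec:exact}, and Theorem \ref{main2} and Corollary \ref{main3} in Section \ref{sec:phases}. The Appendix derives the variational equations.

\section{Known facts about the edge-triangle model}\label{sec:old}

Put $N=1/\delta$ and $L=\ln N$. We work with the rescaled complement
\[
V(x,y)=1-g(x/N,y/N)
\]
on the vertex set $\Omega=[0,N]$. Any other nonatomic standard measure space of total measure $N$ would serve equally well. A \emph{column} is a measurable function $f:\Omega\to[0,1]$. We write $|f|=\int f$ and $V_x=V(x,\cdot)$, and $|X|$ for the measure of a set $X$. The degree, codegree and triangle functions of $V$ are
\[
D(x)=|V_x|,\qquad G(x,y)=\ip{V_x}{V_y},\qquad T(x)=\int V(x,y)G(x,y)\,dy .
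\]
Let
\[
E=\int D,\qquad Q=\int(3D^2-T),\qquad \Sigma=\iint h(V)=2N^2S(g).
\]
Expanding the triangle density of $1-V$ gives $t=1-3\delta+\delta^3Q$. The problem is therefore to maximize $\Sigma$ subject to
\begin{equation}\label{eq:constraints}
(|\Omega|,E,Q)=(N,\,N,\,(2+\eta)N).
\end{equation}
Under these constraints we have the identities behind Goodman's bound \cite{Go}:
\begin{equation}\label{eq:goodman}
\begin{gathered}
\eta N=\int\big[2(D-1)^2+D^2-T\big],\\
\int(D^2-T)=\iint(1-V)G=\iint V(x,y)\big(D(x)-G(x,y)\big).
\end{gathered}
\end{equation}
Since $T\le D^2$, it follows that $\int D^2=O(N)$. We will often use the inequality
\begin{equation}\label{eq:h}
h(w)\le w\ln(1/q)+q\qquad(0\le w\le1,\ q>0),
\end{equation}
which holds because the maximum of $h(w)+w\ln q$ is $\ln(1+q)$.

The next lemma is a form of the worth principle of \cite{RS3}. It allows the multiplier $\vartheta$ of the entropy to vanish, and so needs no nondegeneracy hypothesis.

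\begin{lemma}\label{lem:worth}
Let $V$ be optimal, with $0<e<1$ and $t<e^3$. No kernel with the same $|\Omega|$ and $E$ and with smaller or equal $Q$ has larger entropy. Moreover there are $\vartheta\ge0$ and $\alpha\in\mathbb R$ such that, for almost every $x$, the column $V_x$ maximizes the worth
\[
\Psi(f)=\int\big[\vartheta h(f)+(\alpha-D)f\big]+\tfrac12\big(\ip f{Vf}-|f|^2\big)
\]
among all columns.
\end{lemma}

Let $\Psi_0$ be the maximal worth, and put
\[
F(x,y)=\alpha-D(x)-D(y)+G(x,y).
\]
Changing a column on a small set shows that $V(x,y)$ maximizes $\vartheta h(w)+wF(x,y)$ over $w\in[0,1]$. Thus
\begin{equation}\label{eq:EL}
V=\frac1{1+\exp(-F/\vartheta)}\qquad\text{if }\vartheta>0 .
\end{equation}
If $\vartheta=0$, then $V=1$ where $F>0$ and $V=0$ where $F<0$. In either case, substituting $f=V_x$ in $\Psi$ gives
\begin{equation}\label{eq:Psi0}
\Psi_0=\int\big[\vartheta h(V)+VF\big](x,y)\,dy+\tfrac12\big(D(x)^2-T(x)\big).
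\end{equation}
From now on we ignore null sets.

\section{Optimal graphons to leading order}\label{sec:coarse}

In Sections \ref{sec:coarse}--\ref{sec:exact} we consider a sequence of optimal kernels with
\begin{equation}\label{eq:sequence}
\delta\to0,\qquad (1-\eta)N\to\infty,\qquad \frac{\ln\eta}{\ln\delta}\to\gamma\in[0,1).
\end{equation}
All asymptotic notation refers to this sequence, and estimates at vertices are uniform over the vertices concerned. We pass to subsequences freely. In particular $\eta$ converges. The scale of the problem is
\[
R=\eta(1-\eta)N\to\infty .
\]
From \eqref{eq:constants} we have $y_0=(1-\nu_0c_0)d_0\asymp\eta$ and $1-y_0\asymp1-\eta$. As $\eta\to0$ we have $y_0\sim\eta/(6\kappa-4)$.

Call a pair $(x,y)$ \emph{dense} if $V(x,y)>L^{-2}$, and \emph{sparse} otherwise. Let $D_1$, $G_1$ and $T_1$ be the functions $D$, $G$ and $T$ for the kernel obtained by setting $V=0$ on sparse pairs, and let $D_0=D-D_1$. Note that $T_1\le D_1^2$, and that $h(V)\le(1+2\ln L)V$ on dense pairs.

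The basic identity is
\begin{equation}\label{eq:sos}
\begin{aligned}
\Phi_d&:=3D^2-D_1^2-6d(\kappa D_1+D_0)+3d^2\\
&\phantom{:}=3(\kappa D_1+D_0-d)^2+6(1-\kappa)D_0D_1 .
\end{aligned}
\end{equation}
For $\kappa\le d\le1$, this vanishes only when $(D_1,D_0)$ is $(d/\kappa,0)$ or $(0,d)$. More precisely,
\begin{equation}\label{eq:zeros}
\begin{aligned}
D_1&=O(\Phi_d)&&\text{outside any fixed neighborhood of }(d/\kappa,0),\\
D_0&=O(\Phi_d)&&\text{outside any fixed neighborhood of }(0,d).
\end{aligned}
\end{equation}
Define the \emph{deficit} of a vertex to be
\[
\Delta=\Phi_{d_0}+D_1^2-T_1\ge0 .
\]

\subsection{Two competitors}

For the first competitor, take $n=\lceil\nu_0N\rceil$ isolated cliques of size $c_0$. Put $\phi=nc_0/N$ and $y=1-\phi c_0$. On the remaining vertices take the constant kernel with degree $d=y/(1-\phi)$. Then $E=N$ and
\[
Q/N\le2\phi c_0^2+3(1-\phi)d^2=3\big(\kappa+(1-\kappa)y\big)^2+3\phi(1-\phi)(d_0-d)^2 .
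\]
Let $s=n-\nu_0N$. The first term falls short of $2+\eta$ by an amount of order $s/N$, and the second is $O(s^2/(\eta N^2))$. Thus $Q\le(2+\eta)N$, and by Lemma \ref{lem:worth} an optimal kernel has
\begin{equation}\label{eq:trialB}
\Sigma\ge yN\Big(1+\ln\frac{(1-\phi)N}{d}\Big)-O(1),\qquad y=y_0+O(1/N).
\end{equation}

The second competitor is used when $\eta\to0$. Divide $\Omega$ into $\lfloor N/(1-\eta/2)\rfloor$ cliques of equal size $c$, and join them with the constant density that makes $D=1$. Then $T\ge c^2\ge1-\eta$, so again $Q\le(2+\eta)N$. The density between cliques is $(1+o(1))\eta\delta/2$. Hence
\begin{equation}\label{eq:trialA}
\Sigma\ge\Big(\frac{1+\gamma}2-o(1)\Big)RL .
\end{equation}

\subsection{Away from the lower boundary}

\begin{lemma}\label{lem:bulk}
If $\eta\not\to0$, then $\int\Delta=o(R)$, $\int D_1=(1-y_0)N+o(R)$ and $\Sigma\sim y_0NL$.
\end{lemma}

The last assertion is \eqref{eq:entropy}.

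\begin{proof}
Let $i(w)=w\ln(w/\delta)+(1-w)\ln((1-w)/(1-\delta))$. This function is nonnegative and at least $w(\ln(w/\delta)-1)$. In \eqref{eq:trialB} we have $\ln((1-\phi)/d)=O(1-\eta)$, so
\begin{equation}\label{eq:cost}
(L-2\ln L-1)\int D_1\le\iint i(V)=N^2h(\delta)-\Sigma\le(1-y_0)NL+o(RL).
\end{equation}

We next show that few triangles use a sparse pair. Let $D'$ be the degree function of $V1_{\{V>9\delta\}}$. By \eqref{eq:cost}, $\int D'=O(RL)$. Triangles that use a pair with $V\le9\delta$ contribute at most $27\delta\int D^2=O(1)$ to $\int T$. The constraints give
\[
3\int(D-1)^2=\int T-(1-\eta)N\le\int D'^2+O(1).
\]
Since $D'^2\le4D'+2(D-1)^2$, we obtain $\int D'^2=O(RL)$. Therefore
\begin{equation}\label{eq:fewtri}
\int(T-T_1)\le O(1)+3L^{-2}\int D'^2=o(R).
\end{equation}

Finally, integrate \eqref{eq:sos} with $d=d_0$ and use $Q=3d_0^2N$. The result is
\[
\int\Delta=\int(T-T_1)+6d_0(1-\kappa)\Big(\int D_1-(1-y_0)N\Big).
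\]
The left side is nonnegative, and the right side is at most $o(R)$ by \eqref{eq:cost} and \eqref{eq:fewtri}. This proves the first two assertions. The third now follows from \eqref{eq:cost}.
\end{proof}

\subsection{Near the lower boundary}

Suppose that $\eta\to0$, so that $R\sim\eta N$. Set
\[
k_A=\frac{1+\gamma}2,\qquad k_B=\frac{1-\gamma}{6\kappa-4},\qquad k=\max(k_A,k_B).
\]
The two numbers are equal when $\gamma=\gamma_*$, and $k_B$ is the larger when $\gamma<\gamma_*$. Let
\[
J=2(D-1)^2+D^2-D_1^2=\Phi_\kappa+(6\kappa-4)D_0,\qquad Z=\{x:J(x)>1/L\},
\]
and
\[
b_A=2\int_{Z^c}D_0,\qquad b_B=(6\kappa-4)\int_ZD_0,\qquad b_1=\int(D_1^2-T_1).
\]
Outside $Z$ we have $D=1+o(1)$ and $D_0=o(1)$.

\begin{lemma}\label{lem:low}
If $\eta\to0$, then $\Sigma\sim kRL$, and dense pairs contribute $o(RL)$ to $\Sigma$. Also $|Z|=O(RL)$ and
\[
b_A+b_B\sim R,\qquad b_1+\int_Z\Phi_\kappa+\int(T-T_1)=o(R).
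\]
If $k_A<k$ then $b_A=o(R)$, and if $k_B<k$ then $b_B=o(R)$.
\end{lemma}

\begin{proof}
By \eqref{eq:goodman},
\[
\int(T-T_1)\le3\iint_{\rm sparse}VG\le4L^{-2}\iint(1-V)G=o(R),
\]
and so $\int J+b_1=R+o(R)$. In particular $|Z|=O(RL)$. Outside $Z$ we have $J\ge D^2-D_1^2=(2+o(1))D_0$. Hence
\begin{equation}\label{eq:budget}
b_A+b_B+b_1+\int_Z\Phi_\kappa\le R+o(R).
\end{equation}

On sparse pairs apply \eqref{eq:h} with $q=\pi(x)\pi(y)$, where $\pi=\sqrt R/N$ outside $Z$ and $\pi=1/(L\sqrt R)$ on $Z$. Since $\int\pi=O(\sqrt R)$, their entropy is at most
\[
2\int D_0\ln(1/\pi)+O(R)=(k_Ab_A+k_Bb_B)L+o(RL).
\]

For dense pairs, fix a small $\xi>0$ and consider first those with $G_1<1-\xi$. Vertices with $D_1<1-\xi/2$ have $J$ bounded below, so they have total measure $O(R)$. For the other vertices, use
\[
b_1=\iint_{\rm dense}V(x,y)\big(D_1(x)-G_1(x,y)\big),
\]
whose integrand is nonnegative. It follows that the integral of $V$ over these pairs is $O(R)$, and their entropy is $O(R\ln L)$.

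On the dense pairs with $G_1\ge1-\xi$, the integral of $1-V$ is at most $b_1/(1-\xi)$, because $b_1\ge\iint_{\rm dense}(1-V)G_1$. These pairs therefore have total measure $O(N)$. By \eqref{eq:h} with $w=1-V$ and $q=\eta$, their entropy is at most $\gamma Lb_1/(1-\xi)+o(RL)$.

Let $\xi\to0$ and compare with \eqref{eq:trialB} and \eqref{eq:trialA}. We find
\[
kR-o(R)\le\Sigma/L\le k_Ab_A+k_Bb_B+\gamma b_1+o(R).
\]
Since $\gamma<k_A\le k$, this and \eqref{eq:budget} give the remaining assertions.
\end{proof}

By the two lemmas and \eqref{eq:zeros}, we may assume that one of the following holds.

\medskip\noindent{\bf Case B.} Either $\eta\not\to0$, or $\eta\to0$ and $b_B\asymp R$, so that $k=k_B$. There is a set of measure $\asymp\eta N$ on which $D_1=o(1)$ and $D_0=d_0+o(1)$.

\medskip\noindent{\bf Case A.} $\eta\to0$ and $b_B=o(R)$. Then $k=k_A$, $\gamma\ge\gamma_*$ and $\int D_0\sim R/2$.

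\medskip
In both cases, every set $X\subset\Omega$ satisfies
\begin{equation}\label{eq:smalldeficit}
\int_X\Delta=o(R)+o(|X|).
\end{equation}
When $\eta\to0$, this is because $\Phi_{d_0}\le2\Phi_\kappa+o(1)$, and $\Phi_\kappa\le1/L$ outside $Z$.

\subsection{Finding a clique}

A sequence of sets $P\subset\Omega$ is a \emph{near-clique} if $|P|=c_0+o(1)$ and $\|V_x-1_P\|_1=o(1)$ for all $x\in P$.

\begin{lemma}\label{lem:clique}
Suppose that no dense pair joins $X$ to its complement, that $\int_XD_1>0$, and that $\int_X\Delta=o(\int_XD_1)$. Then $X$ contains a near-clique. In particular $\Omega$ contains one.
\end{lemma}

\begin{proof}
Call a vertex regular if $|D_1-c_0|$, $D_0$ and $D_1^2-T_1$ are all at most $\xi$. For fixed $\xi$, the other vertices have $D_1=O(\Delta)$ by \eqref{eq:zeros}. If $\xi\to0$ slowly enough, they therefore carry a fraction $o(1)$ of $\int_XD_1$. By the symmetry of $V$, some regular $x\in X$ has dense pairs of total weight $o(1)$ to irregular vertices.

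Let $f$ be the restriction of $V_x$ to the regular vertices $y$ for which $(x,y)$ is dense. Then $|f|=c_0+o(1)$ and $\iint f(y)f(z)(1-V(y,z))=o(1)$. So there is a set $P'\subset\{f>0\}$, carrying all but $o(1)$ of $f$, such that $\int f(1-V_y)=o(1)$ for $y\in P'$.

Fix one $y_1\in P'$. There is a subset $P\subset P'$, still carrying all but $o(1)$ of $f$, on which $V_{y_1}\ge1-o(1)$. Then $|P|\le(1+o(1))D(y_1)=c_0+o(1)$. Since $f\le1$, this forces $\|f-1_P\|_1=o(1)$. Every $y\in P$ now has $\int_P(1-V_y)=o(1)$ and $D(y)=c_0+o(1)$, so $P$ is a near-clique.

The hypotheses hold for $X=\Omega$ by Lemma \ref{lem:bulk} when $\eta\not\to0$. When $\eta\to0$ they follow from \eqref{eq:smalldeficit} and $\int D_1\sim N$.
\end{proof}

\section{The Lagrange multipliers}\label{sec:mult}

\begin{lemma}\label{lem:bounded}
The quantities $\alpha$, $\vartheta L$, $D$ and $F$ are bounded, and $\Psi_0=c_0(\alpha-c_0)+o(1)$.
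\end{lemma}

\begin{proof}
Let $P$ be a near-clique and $x\in P$. For $y\in P$ we have $F(x,y)=\alpha-c_0+o(1)$, and $V(x,y)>1/2$ for most such $y$. Thus $\alpha\ge c_0-o(1)$. By Markov's inequality there are vertices $y$ with $D(y)\le3$ and $V(x,y)\le6\delta$. For these,
\[
\alpha-5\le F(x,y)\le-\vartheta(L-O(1)).
\]
So $\alpha$ and $\vartheta L$ are bounded. For any vertex $z$ we have $F(z,\cdot)\le\alpha-D(z)$. If $D(z)>\alpha+\vartheta L$, then $V_z\le\delta$ and so $D(z)\le1$. Hence $D$ and $F$ are bounded.

The integrand in \eqref{eq:Psi0} equals $\max(F,0)+O(\vartheta)$. Where $V\le1/2$ it equals $-\vartheta\ln(1-V)\le2\vartheta V$, so it is $O(V)$ everywhere. Evaluating \eqref{eq:Psi0} at $x\in P$, where $D^2-T=o(1)$, gives the value of $\Psi_0$.
\end{proof}

We will compare $V$ with other kernels through the Lagrangian
\[
\LL=\vartheta\Sigma+\alpha E-Q/3-2\Psi_0|\Omega| ,
\]
in which $\vartheta$, $\alpha$ and $\Psi_0$ keep their values for $V$. A modification that preserves \eqref{eq:constraints} cannot increase $\LL$. To restore the constraints after a modification we use three kinds of \emph{moves}, each with a real parameter $\sigma$ and a \emph{capacity} $\rho$.
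\begin{enumerate}
\item[(a)] Dilate a set of vertices of measure $\rho$, multiplying the measure on it by $1+\sigma/\rho$.
\item[(b)] Multiply $V$ by $1+\sigma/\rho$ on the sparse pairs, where $\rho=\int D_0$.
\item[(c)] Multiply $1-V$ by $1+\sigma/\rho$ on a symmetric set $\Gamma$ of pairs with $V\ge3/4$, where $\rho=\iint_\Gamma(1-V)$.
\end{enumerate}
The \emph{direction} of a move is the derivative of $(|\Omega|,E,Q)$ at $\sigma=0$. For (a) it is the average of
\[
\big(1,\ 2D(x),\ 3D(x)^2+6\ip{V_x}D-3T(x)\big)
\]
over the set. For (b) it is the $V$-weighted average of $\big(0,1,3(D(x)+D(y)-G(x,y))\big)$ over sparse pairs. For (c) it is minus the $(1-V)$-weighted average of that vector over $\Gamma$.

\begin{lemma}\label{lem:moves}
Consider up to three moves of capacity at least $\rho$, with $|\sigma_i|\le\rho/10$. As functions of the $\sigma_i$, the quantities $|\Omega|$, $E$, $Q$ and $\vartheta\Sigma$ have first derivatives $O(1)$ and second derivatives $O(1/\rho)$. The first derivatives of $\LL$ vanish at $\sigma=0$.

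Suppose that we also delete vertices, or add isolated cliques of bounded size, of total measure $M=o(\rho)$. Then the four functions change by $O(M)$, and their first derivatives by $O(M/\rho)$. Consequently, moves with $\sigma_i=O(M)$ change $\LL$ by $o(M)$. If there are three moves with linearly independent limiting directions, such moves can restore \eqref{eq:constraints}.
\end{lemma}

\begin{proof}
Each of the four quantities is built from integrals over vertices, pairs, paths of length two and triangles. Th e total weight of the configurations containing a given vertex is $O(1)$, since $D$ is bounded and $\vartheta\int h(V_x)\le\vartheta(LD(x)+1)$. The weight rescaled by a move is equal to its capacity, and in (b) and (c) it has bounded row integrals.

For the entropy in (b) and (c), note that $\vartheta h'(V)=-F$ is bounded where $0<V<1$, and that $w^2|h''(w)|\le2w$ for $w\le1/2$. These facts give the derivative bounds. They also show that deleting vertices of measure $M$ removes only a fraction $O(M/\rho)$ of each rescaled weight.

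The derivative of $\LL$ in (a) is the average of $2(\Psi(V_x)-\Psi_0)$. In (b) and (c) it is, up to sign, an average of $\vartheta h'(V)+F$ over pairs with $0<V<1$. All of these vanish. The last two assertions follow from Taylor's theorem and the inverse function theorem.
\end{proof}

\begin{lemma}\label{lem:values}
We have $\alpha=4c_0/3+o(1)$, $\Psi_0=d_0^2/2+o(1)$ and $\vartheta L\to\theta>0$. Here $\theta=\lim(2d_0-4c_0/3)$ if $\eta\not\to0$, and $\theta=1/(3k)$ if $\eta\to0$.
\end{lemma}

\begin{proof}
In Case B, evaluate \eqref{eq:Psi0} at a vertex with $D_1=o(1)$ and $D_0=d_0+o(1)$. There $G(x,y)\le D_1(x)+L^{-2}D(y)=o(1)$, so $\Psi_0=d_0^2/2+o(1)=c_0^2/3+o(1)$. Lemma \ref{lem:bounded} then gives $\alpha$.

In Case A, \eqref{eq:goodman} provides a symmetric set $\Gamma$ of measure $\sim N$ on which $V\ge3/4$ and $D(x)$, $D(y)$ and $G(x,y)$ are all $1+o(1)$. Dilation of $\Omega$, move (b), and lowering $V$ on $\Gamma$ have limiting directions
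\begin{equation}\label{eq:directions}
(1,2,6),\qquad(0,1,6),\qquad(0,-1,-3).
\end{equation}
Deleting a near-clique lowers $(|\Omega|,E,Q)$ by $(1,1,2)+o(1)$. This is offset by taking the three parameters equal to $1$, $-\frac13$ and $\frac23$, up to $o(1)$.

We claim that $\iint_\Gamma(1-V)\to\infty$. Suppose instead that it is bounded. Delete a near-clique and restore the constraints as just described, lowering $V$ on $\Gamma$ by the constant $s=\sigma_3/|\Gamma|$. The deletion and the dilation change $\Sigma$ by $o(L)$. Move (b) loses $(1+\gamma+o(1))L/3$, by Lemma \ref{lem:low}. By concavity and Jensen's inequality, the change on $\Gamma$ gains at least
\[
s\iint_\Gamma\ln\frac{V-s}{1-V+s}\ge\Big(\frac23-o(1)\Big)L .
\]
Since $\gamma<1$ the entropy has increased, which is impossible.

All three moves in \eqref{eq:directions} therefore have capacities tending to infinity. Adding an isolated clique of size $1$ changes $\LL$ by
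\[
\alpha-\tfrac23-2\Psi_0=\tfrac43-\alpha+o(1),
\]
and deleting a near-clique changes it by $\alpha-\frac43+o(1)$. By Lemma \ref{lem:moves}, neither change can exceed $o(1)$. Hence $\alpha\to4/3$, and Lemma \ref{lem:bounded} gives $\Psi_0$.

To find $\vartheta$ in both cases, multiply $\vartheta h'(V)=-F$ by $V$ and integrate over the sparse pairs with $V>0$. Dense pairs carry a fraction $o(1)$ of the entropy, and $\iint_{\rm sparse}VG=o(R)$. So
\[
\vartheta\Sigma=\int D_0(2D-\alpha)+o(\eta N).
\]
If $\eta\not\to0$, the right side is $y_0N(2d_0-\alpha+o(1))$. If $\eta\to0$, it is $(b_A+b_B)/3+o(R)$. Lemmas \ref{lem:bulk} and \ref{lem:low} complete the proof.
\end{proof}

In particular $\vartheta>0$, so \eqref{eq:EL} holds. Put
\[
p=\tfrac23c_0+\tfrac12\theta(1-\gamma).
\]
When $\eta\to0$ we have $p\to\frac23+(\kappa-\frac23)k_B/k$. Thus $p\le d_0+o(1)$ always, with asymptotic equality in Case B, while $\lim p<\kappa$ if $\gamma>\gamma_*$. Both $c_0-p$ and $2p-\alpha$ have positive limits.

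\begin{lemma}\label{lem:degree}
Every vertex has $D\ge p-o(1)$, and
\begin{equation}\label{eq:price1}
\int\exp\big((\alpha-p-D(y))/\vartheta\big)\,dy\le N^{o(1)} .
\end{equation}
Consequently, every column $f$ satisfies
\begin{equation}\label{eq:price2}
\int\big[\vartheta h(f)+(\alpha-D)f\big]\le(p+o(1))|f|+o(1).
\end{equation}
\end{lemma}

\begin{proof}
In Case B there is a set of measure $N^{1-\gamma+o(1)}$ on which $D=p+o(1)$. Since $D(x)$ is bounded, $V(x,y)\le N^{\gamma-1+o(1)}$ for most $y$ in this set. By \eqref{eq:EL},
\[
\alpha-D(x)-p\le-\theta(1-\gamma)+o(1),
\]
which is the claimed bound. In Case A, the same argument with the set $Z^c$ gives $D(x)\ge\frac13+\theta-o(1)$. There $\theta(1+\gamma)=\frac23$, so $\frac13+\theta=\lim p$.

The integrand in \eqref{eq:price1} is now at most $N^{\gamma-1+o(1)}$. This proves \eqref{eq:price1} if $\eta\not\to0$, since then $\gamma=0$. If $\eta\to0$, it bounds the integral over $Z$. Outside $Z$ the integrand is at most $N^{-1+o(1)}$, because $k\ge k_A$ gives $p\ge\frac13+\theta-o(1)$.

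For \eqref{eq:price2}, apply \eqref{eq:h} with $q$ equal to the integrand of \eqref{eq:price1}, normalized to have integral $1$.
\end{proof}

\section{The exact structure of optimal graphons}\label{sec:exact}

\begin{theorem}\label{thm:exact}
Along any sequence satisfying \eqref{eq:sequence}, the optimal graphons eventually have type $A(n,0)$ or $B(n,1)$, with $n\sim\nu_0N$. If $\gamma<\gamma_*$, the type is $B(n,1)$ and the last pode has size $\sim1-\nu_0c_0$. If $\gamma>\gamma_*$, the type is $A(n,0)$.
\end{theorem}

This implies Theorem \ref{main1}, since any sequence of counterexamples with $\delta_0\to0$ and $K\to\infty$ has a subsequence satisfying \eqref{eq:sequence}.

\begin{proof}
There are five steps.
\begin{enumerate}
\item Every near-clique lies in a \emph{cell}, a set that is an isolated clique up to polynomially small errors.
\item All vertices that belong to no dense pair have the same column.
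\item If there are any other vertices, deleting them increases $\LL$ in proportion to their measure.
\item The constraints can then be restored at a smaller cost, so there are no other vertices.
\item The cells are interchangeable podes.
\end{enumerate}

\medskip\noindent{\bf Step 1:} Fix $\zeta>0$ with $\zeta\theta<\lim\min(c_0/3,\,c_0-p)$. A cell is a set $P$ with $\big||P|-c_0\big|\le1/10$ such that, for $x\in P$,
\[
V_x\ge1-N^{-\zeta}\text{ on }P,\qquad V_x\le N^{-\zeta}\text{ on }P^c,\qquad\int_{P^c}V_x\le N^{-\zeta}.
\]
Distinct cells are disjoint. A vertex in a cell has worth $|P|(\alpha-|P|)+o(1)$, so Lemma \ref{lem:values} gives $|P|=c_0+o(1)$.

Now let $P$ be a near-clique and $x$ any vertex. Put $s=\int_PV_x$ and $r=\int_{P^c}V_x$. The pairs between $P$ and $P^c$ have total weight $o(1)$, so $T(x)\le s^2+r^2+o(1)$. Applying \eqref{eq:price2} on $P^c$, we obtain
\[
\Psi(V_x)\le(c_0/3)s+pr-sr+o(1).
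\]
Since $\Psi(V_x)=c_0^2/3+o(1)$, this can be rewritten as
\begin{equation}\label{eq:dichotomy}
(c_0-p)r+(c_0-s)(c_0/3-r)\le o(1).
\end{equation}
For $y\in P$ we have $F(x,y)=c_0/3-r+o(1)$. By \eqref{eq:EL}, either $s=o(1)$ or $r\le c_0/3+o(1)$. In the second case \eqref{eq:dichotomy} forces $r=o(1)$ and $s=c_0+o(1)$.

Let $P^*\supset P$ be the set of vertices with $s>c_0/2$. The integral of $s$ over all vertices is $c_0^2+o(1)$, so $|P^*|=c_0+o(1)$. For $x\in P^*$ we now have
\[
F(x,y)=\begin{cases}c_0/3+o(1),&y\in P^*,\\ \alpha-c_0-D(y)+o(1),&y\notin P^*.\end{cases}
\]
By \eqref{eq:EL} and Lemma \ref{lem:degree}, $P^*$ is a cell.

\medskip\noindent{\bf Step 2:} Let $Y=\{x:D_1(x)=0\}$. For $x,x'\in Y$, put $w=\|V_x-V_{x'}\|_\infty$. Then, uniformly in $z$,
\[
F(x,z)-F(x',z)=D(x')-D(x)+O(w).
\]
If $D(x')-D(x)$ were positive and larger than the error term, \eqref{eq:EL} would give $V_x>V_{x'}$ everywhere, and hence $D(x)>D(x')$. The same holds with $x$ and $x'$ exchanged, so the whole difference is $O(w)$. Both columns are at most $L^{-2}$, so \eqref{eq:EL} gives $w=O(L^{-2}w/\vartheta)=O(w/L)$. Therefore $w=0$.

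If $Y$ is nonempty, \eqref{eq:Psi0} shows that its vertices have degree $d_0+o(1)$. On the other hand, \eqref{eq:EL} and \eqref{eq:price1} bound that degree by $N^{o(1)}\exp((p-d_0)/\vartheta)$. Hence $Y$ is empty when $\gamma>\gamma_*$.

\medskip\noindent{\bf Step 3:} Let $X$ be the set of vertices that lie neither in a cell nor in $Y$, and suppose that $M=|X|>0$. No dense pair leaves $X$. A dense pair $(x,y)$ has $F(x,y)\ge-o(1)$, so
\[
D_1(x)+o(1)\ge G(x,y)\ge2p-\alpha-o(1).
\]
Thus $D_1$ is bounded below on $X$, and $M$ is bounded below as well. By Step 1, $X$ contains no near-clique. Lemma \ref{lem:clique} then gives
\begin{equation}\label{eq:defect}
\int_X\Delta\ge c'M
\end{equation}
for some constant $c'>0$. By \eqref{eq:smalldeficit}, $M=o(R)$.

Let $X'=X\cup Y$ if $|Y|/M$ is bounded, and let $X'=X$ if $|Y|/M\to\infty$. For $y\notin X'$ put $q(y)=\int_{X'}V_y$. Then $\int q=O(M)$. Also $q=o(1)$: on cells this holds by definition, and if $Y$ is not part of $X'$ then $q$ is constant on $Y$ and so is $O(M/|Y|)$. Hence $\int q^2=o(M)$. Triangles that meet $X'$ and use a sparse pair have total weight $O(M/L^2)$. If $V'$ is obtained by deleting $X'$, it follows that
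\begin{align*}
\LL(V)-\LL(V')={}&2\int_{X'}\int_{\Omega\setminus X'}\big[\vartheta h(V)+(\alpha-D(y))V\big]\,dy\,dx\\
&+\iint_{X'\times X'}\big[\vartheta h(V)+\alpha V\big]+\int_{X'}\big[T_1/3-D^2-d_0^2\big]+o(M).
\end{align*}

We bound the first two terms. Pairs leaving $X'$ are sparse, and by \eqref{eq:price2} they contribute at most $2p$ per unit of weight. For sparse pairs inside $X'$, use \eqref{eq:h} with $q=1/(\eta N)$, noting that $|X'|\le\eta N$. They contribute at most $\alpha+\theta(1-\gamma)=2p+o(1)$ per unit. Dense pairs contribute $\alpha+o(1)=2\kappa d_0+o(1)$ per unit. All errors are $o(M)$. Since $p\le d_0+o(1)$, we conclude from \eqref{eq:sos} and \eqref{eq:defect} that
\begin{equation}\label{eq:gain}
\LL(V')-\LL(V)\ge\frac13\int_{X'}\Delta-o(M)\ge\frac{c'M}4 .
\end{equation}

\medskip\noindent{\bf Step 4:} We restore \eqref{eq:constraints} while changing $\LL$ by only $o(M)$. Together with \eqref{eq:gain}, this contradicts optimality.

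In Case B, the vertices with $D_1=o(1)$ lie in $Y$, so $|Y|\asymp\eta N$ and $X'=X$. We dilate the union of the cells, dilate $Y$, and use move (b). Each capacity is at least a constant times $R$, and $M=o(R)$. Up to $o(1)$, the directions are
\[
(1,\,2c_0,\,6c_0^2),\qquad(1,\,2d_0,\,6c_0^2+u),\qquad(0,\,1,\,v).
\]
Here $u\ge0$ and $v\ge6d_0$, because all degrees are at least $d_0-o(1)$ and $9d_0^2=6c_0^2$. The determinant $-2(c_0-d_0)v-u$ is bounded away from zero, so Lemma \ref{lem:moves} applies.

In Case A, the capacity of move (c) may be smaller than $M$, so we first adjust the number of cells. For an integer $j=O(M)$, add $j$ isolated cliques of size $1$ if $j\ge0$, and delete $-j$ cells if $j<0$. Because $\alpha\to4/3$, this changes $\LL$ by $o(M)$. Then restore $|\Omega|$ and $E$ with the first two moves in \eqref{eq:directions}. Their capacities are of order $N$ and $R$, so this also costs $o(M)$. Since
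\[
(1,1,2)-(1,2,6)+(0,1,6)=(0,0,2),
\]
the remaining error in $Q$ is its value at $j=0$, which is $O(M)$, plus $2j+o(M)$. By Lemma \ref{lem:moves} it changes by $O(1)$ when $j$ changes by one. We can therefore choose $j$ to make it $O(1)$.

Inside the surviving cells, \eqref{eq:EL} gives $1-V=N^{-(1+\gamma)/2+o(1)}$. Move (c) on these pairs thus has capacity tending to infinity. The earlier modifications have changed $F$ on these pairs by $o(1)$, so the derivative of $\LL$ along each of the three moves is still $o(1)$. The three moves now remove the remaining error at cost $o(1)$, which is $o(M)$.

We conclude that $X$ is empty.

\medskip\noindent{\bf Step 5:} If $x$ and $x'$ lie in the same cell, then $|F(x,z)-F(x',z)|\le2\|V_x-V_{x'}\|_1$. By \eqref{eq:EL} and the definition of a cell,
\[
\|V_x-V_{x'}\|_1=O(LN^{-\zeta})\|V_x-V_{x'}\|_1 .
\]
The two columns therefore coincide, and each cell is a pode.

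Now take two cells $P_1$ and $P_2$, with sizes $c_i$ and internal values $v_i$. Let $f_i$ be the column of $P_i$ restricted to the complement $O$ of $P_1\cup P_2$, and put
\[
w=|v_1-v_2|+\|f_1-f_2\|_1+\|f_1-f_2\|_\infty .
\]
Interchanging $(c_1,v_1,f_1)$ with $(c_2,v_2,f_2)$ turns the formulas for $F$ on $P_1\times P_1$ and $P_1\times O$ into those for $P_2$. The corresponding values of $F$ thus differ by $O(|c_1-c_2|+w)$. As above, this gives $w=O(LN^{-\zeta})(|c_1-c_2|+w)$, so $w=o(1)|c_1-c_2|$.

The same interchange turns the worth of $P_1$ into the worth of $P_2$. Along the segment joining the two sets of parameters, the worth is uniformly Lipschitz in the $v_i$ and $f_i$, because $\vartheta h'$ is bounded there. Its derivatives with respect to $c_1$ and $c_2$ are, up to $o(1)$, those of $c_1(\alpha-c_1)$. Equality of the two worths gives
\[
0=(c_1-c_2)(\alpha-2c_0+o(1)).
\]
Hence $c_1=c_2$ and $w=0$. Every transposition of cells is therefore a symmetry of $V$. The type is $A(n,0)$ if $Y$ is empty and $B(n,1)$ otherwise.

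Finally, $\int D_1\sim nc_0^2$ gives $n\sim\nu_0N$. If $\gamma<\gamma_*$, then Lemmas \ref{lem:bulk} and \ref{lem:low}, with \eqref{eq:zeros}, give $d_0|Y|\sim y_0N$. That is, $|Y|\sim(1-\nu_0c_0)N$.
\end{proof}

\section{Phases and transitions}\label{sec:phases}

\begin{proof}[Proof of Theorem \ref{main2}]
We first show that there is one candidate for each $n$, and then compare the candidates.

\medskip\noindent{\bf Step 1:} Put $\nu=n\delta$. Describe a kernel of type $B(n,1)$ by the cell size $c$ and four values: $v_1$ inside a cell, $v_2$ between cells, $v_3$ between a cell and $Y$, and $v_4=d/(N(1-\nu c))$ inside $Y$. Write $\vartheta=\theta/L$, and $v_j=1/(1+\exp(-F_j/\vartheta))$ for $j\le3$.

An optimal kernel satisfies seven equations in the unknowns $(c,d,\alpha,\theta,F_1,F_2,F_3)$. They are the two constraints, the equation $\vartheta h'(V)+F=0$ on the four blocks, and the equality of the two worths. These equations make sense for complex $\nu$ and $\eta$. By Sections \ref{sec:mult} and \ref{sec:exact}, uniformly for $\eta\in I$, an optimal kernel has $\nu=\nu_0+o(1)$ and unknowns within $o(1)$ of
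\[
\big(c_0,\ d_0,\ \tfrac43c_0,\ 2d_0-\tfrac43c_0,\ \tfrac13c_0,\ -\tfrac23c_0,\ \tfrac13c_0-d_0\big).
\]

At this point $F_1>0$ and $F_2,F_3<-\theta$. On a fixed complex neighborhood of it, $1-v_1$, $Nv_2$ and $Nv_3$ are therefore bounded by a negative power of $N$. As $\delta\to0$, the equations converge uniformly there to a system equivalent to
\begin{gather*}
\nu c^2+(1-\nu c)d=1,\qquad 2\nu c^3+3(1-\nu c)d^2=2+\eta,\\
c(\alpha-c)=d^2/2,\qquad\theta=2d-\alpha,\\
F_1=\alpha-c,\qquad F_2=\alpha-2c,\qquad F_3=\alpha-c-d .
\end{gather*}
At the base point, the Jacobian of the first two equations with respect to $(c,d)$ is $12\nu(1-\nu c)d(c-d)\ne0$. The other unknowns are explicit functions of $c$ and $d$.

By the implicit function theorem, for small $\delta$ and for $(\nu,\eta)$ in a fixed neighborhood of $\{(\nu_0(\eta),\eta):\eta\in I\}$, the exact system has a unique solution near the base point. It is analytic in $(\nu,\eta,\delta)$. Let $s_\delta(\nu,\eta)$ be its value of $\Sigma/(NL)$. By Cauchy's estimates, $s_\delta$ converges with all its derivatives in $(\nu,\eta)$ to the function $y=1-\nu c^2$ of the limiting system.

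Each solution with $\nu/\delta$ an integer is a graphon satisfying the constraints. The optimal graphons are thus exactly the solutions for which the integer $n$ maximizes $s_\delta(n\delta,\eta)$.

\medskip\noindent{\bf Step 2:} The limiting constraints imply
\[
\big(\kappa+(1-\kappa)y\big)^2+\nu c(1-\nu c)(\kappa c-d)^2=d_0^2 .
\]
On the curve $\nu=\nu_0(\eta)$ we have $\kappa c=d$, and so $\partial_\nu y=0$. We claim that $\partial_\nu(\kappa c-d)\ne0$ there. Otherwise, differentiating
\[
\kappa+(1-\kappa)y=d+\nu c(\kappa c-d)
\]
would give $\partial_\nu d=\partial_\nu c=0$, and then $\partial_\nu y=-c^2$, a contradiction. Hence $\partial_\nu^2y<0$ on the curve. Differentiating $\partial_\nu y=0$ along the curve, and using $\nu_0'<0$, gives $\partial_\eta\partial_\nu y<0$.

After shrinking the neighborhood, the same two inequalities hold for $s_\delta$ when $\delta$ is small. So
\[
s_\delta((n+1)\delta,\eta)-s_\delta(n\delta,\eta)
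\]
is strictly decreasing in $n$ and has negative derivative in $\eta$. It is positive when the maximum of $s_\delta(\cdot,\eta)$ lies to the right of $(n+1)\delta$, and negative when it lies to the left of $n\delta$. That maximum is at $\nu_0(\eta)+o(1)$. The difference therefore has a unique zero $\eta_n(\delta)$, which is analytic, strictly decreasing in $n$, and satisfies $\nu_0(\eta_n)=n\delta+o(1)$.

The best integer is $n$ for $\eta_n<\eta<\eta_{n-1}$. At $\eta_n$ the best integers are $n$ and $n+1$, and their entropies cross with different slopes.
\end{proof}

\begin{proof}[Proof of Corollary \ref{main3}]
For large $n$, take $\delta=\nu_0(1/2)/n$ and $I=[1/4,3/4]$ in Theorem \ref{main2}. This gives a phase of type $B(n,1)$.

Next apply Theorem \ref{main1} with $\epsilon=1/10$, and consider the region
\[
\delta\le\delta_0/2,\qquad\delta^{1/2}\le\eta\le1-2K\delta .
\]
On the side $\eta=\delta^{1/2}$, every optimizer has type $A$. On the other two sides $\nu_0/\delta$ is bounded, and hence so is the number of podes. For large $n$, the connected phase just found meets the region and cannot cross any of its sides. Every point of the region has a neighborhood in which all optimizers have type $A$ or $B$. The phase therefore borders no phase of type $C$.

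Finally, a graphon of type $A(m,0)$ has eigenvalues $e$ and $-\lambda$, the latter with multiplicity $m-1$. So $e^3-t=(m-1)\lambda^3$, and the graphon is determined by $(m,e,t)$. At fixed $e$, its entropy is analytic in $t$ on an interval ending at $e^3$. Near that endpoint the entropy is
\[
\frac{h(e)}2-(1+o(1))\frac{(m-1)^{1/3}(e^3-t)^{2/3}}{4e(1-e)} .
\]
These functions are distinct for distinct $m$. Optimal graphons take values strictly between $0$ and $1$, by \eqref{eq:EL}, so they lie inside these intervals. Only finitely many $m$ occur on the segment in question, and so ties between optimizers occur at only finitely many of its points. At every other point one value of $m$ is strictly best, and it remains so nearby.
\end{proof}

\section*{Appendix}

\begin{proof}[Proof of Lemma \ref{lem:worth}]
Suppose that $V'$ has the same $|\Omega|$ and $E$ as $V$, and smaller $Q$. The constant kernel $\delta$ has larger $Q$ than $V$, and has the greatest entropy for this value of $E$. Some convex combination of $V'$ and $\delta$ therefore satisfies \eqref{eq:constraints}, and by concavity its entropy is at least that of $V'$. This proves the first assertion.

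For a column $f$, define
\[
z(f)=\Big(2\int h(f),\ \ 2|f|,\ \ 3|f|^2+6\ip fD-3\ip f{Vf}\Big).
\]
The average of $z(V_x)$ over $x$ is $\bar z=(2\Sigma,2E,3Q)/N$. Take columns $f_1,\dots,f_r$ and weights $s_j\ge0$ with small sum $s$. Multiply the measure on $\Omega$ by $1-s/N$. For each $j$, add new vertices of measure $s_j$, joined to the old vertices by $f_j$ and not joined to other new vertices. This preserves $|\Omega|$ and changes $(\Sigma,E,Q)$ by
\[
\sum_js_j\big(z(f_j)-\bar z\big)+O(s^2).
\]

The convex hull of the vectors $z(f)-\bar z$ contains no point $(u,0,-v)$ with $u,v>0$. If it did, this construction would increase $\Sigma$ and decrease $Q$ to first order. The error $O(s^2)$ in $E$ could be corrected by adding measure $O(s^2)$ with the column $0$ or the column $1$, contradicting the first assertion.

By separation of convex sets, there is a nonzero vector $(\vartheta,\alpha,-\lambda)$, with $\vartheta,\lambda\ge0$, whose inner product with every $z(f)$ is at most its inner product with $\bar z$. Since $\bar z$ is the average of the $z(V_x)$, equality holds for almost every column of $V$. If $\lambda=0$, the maximizing column is unique and constant, which would give $t=e^3$. We may therefore normalize $\lambda=1/3$, and the inner product is then $2\Psi(f)$.
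\end{proof}

\end{document}
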